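\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[paper=a4paper, left=1.2in, right=1.2in, top=1in, bottom=1in]{geometry}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ew}{\widetilde{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rb}{\bar\rho}
\newcommand{\p}[1]{\mathbb{P}\left( #1 \right)}
\newcommand{\scal}[2]{\langle #1, #2 \rangle}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Gaussian tail comparison for suprema]{A dimension-free Gaussian tail comparison for suprema of Rademacher and spherical sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Gaussian tail comparison for weighted sums of random signs, or of random vectors uniform on Euclidean spheres, to suprema of arbitrary families of such sums. The threshold is unchanged and the constant is universal. In particular, Pinelis' inequality and its asymptotically sharp form conjectured by Efron hold in every normed space. The proof rests on a new concentration inequality: rotationally invariant Lipschitz functions of independent Gaussian vectors in $\R^d$ concentrate like the length of one such vector.
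\end{abstract}

\maketitle

\subsection*{Introduction}

Exponential bounds for sums of independent random variables miss the true Gaussian tail at level $r$ by a factor of order $r$. For independent random signs $\epsilon_1,\epsilon_2,\ldots$ this factor can be recovered. Pinelis showed in \cite{Pin94} that for every unit vector $a\in\R^n$ and $r>0$,
\begin{equation}\label{eq:P}\tag{P}
\p{|a_1\epsilon_1+\ldots+a_n\epsilon_n|>r}\leq C\cdot\p{|g|>r},
\end{equation}
where $g$ is a standard Gaussian random variable. The best constant was determined by Bentkus and Dzindzalieta in \cite{BD}. Confirming a conjecture of Efron, Pinelis proved in \cite{Pin12} that $C$ can also be replaced by $1+14.11/r$.

Now let $\xi_1,\xi_2,\ldots$ be independent and uniform on the unit sphere $S^{d-1}$, let $G$ be a standard Gaussian vector in $\R^d$, and put
\[
S_t=\sum_{i=1}^n t_i\xi_i\quad (t\in\R^n),\qquad Q(r)=\p{|G|>r\sqrt d}.
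\]
We write $|\cdot|$ for the Euclidean norm of a vector and the Hilbert--Schmidt norm of a matrix. The letters $c,C$ denote positive universal constants which may change from line to line. Oleszkiewicz conjectured that for all $d\geq1$, unit vectors $a$ and $r>0$,
\begin{equation}\label{eq:KO}\tag{KO}
\p{|S_a|>r}\leq C\cdot Q(r).
\end{equation}
This was proved by Nayar and Tkocz in \cite{NT}, and then with $C=2e^3/9$ by Pinelis in \cite{Pin16}.

It is natural to ask what remains of these inequalities for vector coefficients, that is, for suprema
\[
Z_T=\sup_{t\in T}|S_t|
\]
over bounded sets $T\subset\R^n$. When $d=1$, the variables $Z_T$ are exactly the norms of Rademacher sums in normed spaces. For general $d$ they are the norms of the random operators $u\mapsto\sum\scal{\xi_i}{u}v_i$ from $\ell_2^d$ to a normed space. Some Euclidean cases with $d=1$ were treated in \cite{Pin94} and \cite{CLT}. For arbitrary norms there are deep estimates, such as those of \cite{Tal88}, \cite{DMS}, \cite{Ole} and, very recently, \cite{Weak}. They involve a change of the threshold or of the exponent, which costs an unbounded factor in probability. Nevertheless, one expects scalar coefficients to be the worst case. For moments this is Kwapie\'n's conjecture on the constants in the Khinchin--Kahane inequality, confirmed asymptotically in \cite{Ole}. For Gaussian sums it is a consequence of the S-inequality of Lata\l a and Oleszkiewicz \cite{LO}.

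Our main result shows that the tail of any supremum is bounded by the tail of a single sum with the same second moment, up to an error which is small compared with the Gaussian tail.

\begin{theorem}\label{thm:main}
Let $d,n\geq1$ and let $T\subset\R^n$ be a bounded set with $\E Z_T^2=1$. There is a unit vector $a\in\R^n$ such that for every $r>0$,
\begin{equation}\label{eq:main}
\p{Z_T>r}\leq\p{|S_a|>r}+Ce^{-cr^2}Q(r).
\end{equation}
In particular,
\begin{equation}\label{eq:supKO}
\p{Z_T>r}\leq C\cdot\p{|G|>r\sqrt d}.
\end{equation}
\end{theorem}

Inequality \eqref{eq:KO} is the case of \eqref{eq:supKO} in which $T$ has one element. Two consequences follow quickly.

\begin{theorem}\label{thm:cor}
(a) Let $v_1,\ldots,v_n$ be vectors in a normed space and $S=\sum\epsilon_iv_i$. For every $r>0$,
\[
\p{\|S\|>r(\E\|S\|^2)^{1/2}}\leq\Big(1+\frac{C}{1+r}\Big)\p{|g|>r}.
\]
(b) Let $X_1,\ldots,X_n$ be independent rotationally invariant random vectors in the unit ball of $\R^d$ and let $T$ be as in Theorem \ref{thm:main}. For every $r>0$,
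\[
\mathbb{P}\Big(\sup_{t\in T}\Big|\sum_{i=1}^nt_iX_i\Big|>r\Big)\leq C\cdot\p{|G|>r\sqrt d}.
\]
\end{theorem}

For large $d$ the usual concentration inequalities do not even give the right exponent in \eqref{eq:supKO}. They assign variance $1$ to the $1$-Lipschitz function $|G|$, whose variance is about $1/2$. We show that rotational invariance alone accounts for the difference. We identify $(\R^d)^n$ with the space of $d\times n$ matrices and call a function $F$ \emph{invariant} if $F(Ux)=F(x)$ for all $U\in SO(d)$. Lipschitz conditions refer to the Hilbert--Schmidt norm.

\begin{theorem}\label{thm:conc}
There is a universal constant $K$ with the following property. Suppose that either
\begin{itemize}
\item[(a)] $d\geq2$ and $W=F(X)-\E F(X)$, where $X$ is a standard Gaussian $d\times n$ matrix and $F$ is invariant and $1$-Lipschitz, or
\item[(b)] $d>K$ and $W=\sqrt{d-K}\,(F(\xi)-\E F(\xi))$, where $\xi=(\xi_1,\ldots,\xi_n)$ and $F$ is invariant and $1$-Lipschitz on $(S^{d-1})^n$.
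\end{itemize}
Then for every $u\geq0$,
\begin{equation}\label{eq:conc}
\p{W>u}\leq C\cdot\p{|G|>\sqrt{d-1}+u}.
\end{equation}
\end{theorem}

\begin{remark*}
The right-hand side of \eqref{eq:conc} is at most $\frac{C}{1+u}\exp\big(-u^2+\frac{u^3}{3\sqrt{d-1}}\big)$. Thus for $u=o(\sqrt d)$ invariance doubles the classical exponent $u^2/2$, whatever the value of $n$. This applies to both tails of $\sup_{t\in T}|Xt|$ and of $\inf_{t\in T}|Xt|$ for $T\subset S^{n-1}$, and to each singular value of $X$. The example $F(x)=|x_1|$ shows that in case (a) the bound is optimal up to a constant factor in the whole range $u=O(\sqrt d)$.
\end{remark*}

\begin{remark*}
One cannot compare $Z_T$ at the same threshold with the Gaussian supremum over the same set. As noted in \cite{CLT}, this fails for $d=1$ and $T=[-1,1]^n$.
\end{remark*}

\subsection*{Proofs}

For Theorem \ref{thm:conc} we start from the Gaussian covariance representation, as Bobkov, G\"otze and Houdr\'e do in \cite{BGH}. The new step is an integration by parts along a random rotation (Lemma \ref{lm:gauss}), which we then carry over to spheres (Lemma \ref{lm:sphere}). This gives Theorem \ref{thm:main} for bounded $r$, and for all $r$ it disposes of the vectors $t\in T$ with $|t|^2\leq1-C/d$. For the remaining vectors we use a form of chaining which loses nothing in the leading term (Lemmas \ref{lm:chain} and \ref{lm:width}). It applies because the long vectors of $T$ with small coordinates have to cluster tightly around one line (Lemma \ref{lm:rigid}).

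Besides \eqref{eq:KO} and standard facts we use two results. For $V\subset\R^n$ let $\mathsf g(V)=\E\sup_{v\in V}\sum v_ig_i$, with independent standard Gaussian $g_i$, and $\mathsf b(V)=\E\sup_{v\in V}\sum v_i\epsilon_i$.

\emph{The majorising measure theorem} (Talagrand, see \cite{TalBook}). There is an increasing sequence $(\mathcal A_j)_{j\geq0}$ of partitions of $V$, with $\mathcal A_0=\{V\}$ and at most $2^{2^j}$ cells in $\mathcal A_j$, such that $\sum_j2^{j/2}\operatorname{diam}A_j(v)\leq C\mathsf g(V)$ for all $v\in V$. Here $A_j(v)$ is the cell of $\mathcal A_j$ containing $v$.

\emph{The Bernoulli theorem} (Bednorz and Lata\l a, Theorem 1.1 in \cite{BL}). There are sets $V_1,V_2$ with $V\subset V_1+V_2$, $\sup_{v\in V_1}\|v\|_1\leq C\mathsf b(V)$ and $\mathsf g(V_2)\leq C\mathsf b(V)$.

\medskip

There are seven lemmas. The first collects elementary properties of $H(x)=\p{|G|>x}$. Throughout, $k=d-1$ and
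\[
I(u)=\frac{u^2}{2}+\sqrt k\,u-k\log\Big(1+\frac{u}{\sqrt k}\Big),\qquad u\geq0,
\]
with $I(u)=u^2/2$ if $k=0$. Note that $I(0)=I'(0)=0$ and $1\leq I''\leq2$.

\begin{lemma}\label{lm:chi}
For every $d\geq1$ we have
\begin{itemize}
\item[(a)] $H(\sqrt k+u)\geq ce^{-I(u)}/(1+u)$ for $u\geq0$, and in particular $Q(1)\geq c$,
\item[(b)] $Q(r')\leq e^{-d(r'^2-r^2)/4}Q(r)$ for $2\leq r\leq r'$,
\item[(c)] $H(x-y)\leq e^{2(x+1)y}H(x)$ for $x\geq\sqrt d$ and $y\geq0$.
\end{itemize}
\end{lemma}
\begin{proof}
The density $h$ of $|G|$ is proportional to $x^ke^{-x^2/2}$. Thus $h(\sqrt k+u)=h(\sqrt k)e^{-I(u)}$. Also $h(x)\leq h(\sqrt k)e^{-(x-\sqrt k)^2/2}$ for all $x>0$, so $h(\sqrt k)\geq1/\sqrt{2\pi}$. For $x>\sqrt k$ put $\lambda=x-k/x$. The integrand in
\[
\frac{H(x)}{h(x)}=\int_0^\infty(1+y/x)^ke^{-xy-y^2/2}\dd y
\]
lies between $e^{-\lambda y-y^2}$ and $e^{-\lambda y}$. Hence $\lambda\leq h(x)/H(x)\leq2(\lambda+1)$. The upper bound gives (a). It also gives (c), because $h/H=-(\log H)'$ is nondecreasing by log-concavity. The lower bound gives (b), because $\lambda\geq x/2$ for $x\geq2\sqrt d$.
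\end{proof}

In the next three lemmas $d\geq2$. For $\ell>0$ let $p(\ell)>1$ solve $p-1/p=\ell$, and define the increasing function
\[
\nu(\lambda)=\frac{p(\lambda/\sqrt k)}{p(\lambda/\sqrt k)+1}.
\]
Let $W$ be a centred random variable with all exponential moments finite. We say that $W$ has property \eqref{eq:S} if
\begin{equation}\label{eq:S}\tag{S}
\E W\varphi(W)\leq\nu(\lambda)\,\E\varphi'(W)
\end{equation}
whenever $\lambda>0$ and $\varphi'=e^\psi$ for a $\lambda$-Lipschitz function $\psi$.

\begin{lemma}\label{lm:stein}
Property \eqref{eq:S} implies \eqref{eq:conc}.
\end{lemma}
\begin{proof}
If $\lambda=I'(s)$, then $p(\lambda/\sqrt k)=1+s/\sqrt k$, so $\lambda\nu(\lambda)=s$. Taking $\psi(x)=\lambda x$ we get $\frac{\dd}{\dd\lambda}\log\E e^{\lambda W}\leq(I')^{-1}(\lambda)$. Therefore $\log\E e^{\lambda W}\leq I^*(\lambda)$ for $\lambda\geq0$, where $I^*$ is the Legendre transform of $I$.

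Fix $s\geq1$ and $\lambda=I'(s)\geq s$. Since $(I^*)''\leq1$, we have $I^*(\lambda-1)\leq I^*(\lambda)-s+\frac12$, and so
\[
\E e^{(\lambda-1)(W-s)}\leq e^{1/2-I(s)}.
\]
Now let $w(x)=e^{-\lambda|x-s|}$. Apply \eqref{eq:S} to its primitive $\varphi$, equal to $w/\lambda$ on $(-\infty,s]$ and to $(2-w)/\lambda$ on $[s,\infty)$. We obtain $\E[\lambda W\varphi(W)-sw(W)]\leq0$. The expression in brackets equals $(W-s)w(W)$ if $W\leq s$, and is at least $2s(1-w(W))$ otherwise. Using $ye^{-y}\leq1/e$ we conclude that
\[
2s(1-e^{-1})\p{W>s+1/\lambda}\leq\E(s-W)_+e^{\lambda(W-s)}\leq e^{-I(s)}.
\]
Hence $\p{W>s+1/s}\leq e^{-I(s)}/s$. Any $u\geq2$ equals $s+1/s$ for some $s\geq u/2$, and then $I(u)-I(s)\leq2u/s\leq4$. Lemma \ref{lm:chi}(a) gives \eqref{eq:conc} for such $u$. It also shows that \eqref{eq:conc} is trivial for $u<2$.
\end{proof}

The next lemma is where invariance is used.

\begin{lemma}\label{lm:gauss}
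In case (a) of Theorem \ref{thm:conc}, $W$ has property \eqref{eq:S}.
\end{lemma}
\begin{proof}
Write $W=f(X)$. Convolving with narrow Gaussian kernels, we may assume that $f$ and $\psi$ are smooth. Let $Y$ be an independent copy of $X$. For $\rho\in(0,1)$ put $\rb=\sqrt{1-\rho^2}$ and
\[
X'=\rho X+\rb Y,\qquad Y'=-\rb X+\rho Y.
\]
Then $(X',Y')$ has the law of $(X,Y)$, and $X=\rho X'-\rb Y'$, $Y=\rb X'+\rho Y'$. Set
\[
a=\nabla f(X),\qquad b=\nabla f(X'),\qquad w=\varphi'(f(X)),\qquad\chi=\psi'(f(X)).
\]
Thus $|\chi|\leq\lambda$ and the gradient of $w$ in $X$ is $\chi wa$. Let $\Ew$ denote expectation with respect to the density $w/\E w$. The covariance representation (see \cite{BGH}) reads
\begin{equation}\label{eq:cov}
\E f(X)\varphi(f(X))=\E w\cdot\int_0^1\Ew\scal{a}{b}\,\dd\rho.
\end{equation}

For $d\times n$ matrices $x,y$ let $x\wedge y=xy^\top-yx^\top$. On skew-symmetric $d\times d$ matrices we use the inner product $[J,J']=\frac12\operatorname{tr}(J^\top J')$, so that $[J,x\wedge y]=\scal{x}{Jy}$. Define
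\[
J=a\wedge Y,\qquad\Omega=b\wedge Y',\qquad N=[\Omega,\Omega]^{1/2}.
\]

\emph{First integration by parts.} Fix $X$ and consider the vector field $Y\mapsto JY=(a\wedge Y)Y$. It is orthogonal to $Y$. In its divergence, the last factor $Y$ contributes $n\operatorname{tr}J=0$, while $J$ contributes $\scal{a}{Y}-d\scal{a}{Y}=-k\scal{a}{Y}$. The gradient of $f(X')$ in $Y$ is $\rb b$. Integrating by parts in $Y$ twice we get
\[
\rb\,\E_Y\scal{b}{JY}=k\,\E_Yf(X')\scal{a}{Y}=k\rb\,\E_Y\scal{a}{b}.
\]
Invariance gives $\scal{b}{JX'}=0$, so $\scal{b}{JY}=\rho\scal{b}{JY'}=\rho[J,\Omega]$. Moreover $\E_Y[J,J]=k|a|^2$. As $w$ depends only on $X$,
\begin{equation}\label{eq:first}
k\,\Ew\scal{a}{b}=\rho\,\Ew[J,\Omega]\leq\rho\,(k\,\Ew|a|^2)^{1/2}(\Ew N^2)^{1/2}.
\end{equation}

\emph{Second integration by parts.} We have $N^2=\scal{-\Omega b}{Y'}$. For fixed $X'$, the field $-\Omega b=Y'b^\top b-bY'^\top b$ has divergence $k|b|^2$ in $Y'$, and the gradient of $w$ in $Y'$ is $-\rb\chi wa$. Therefore
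\begin{equation}\label{eq:second}
\Ew N^2=k\,\Ew|b|^2+\rb\,\Ew\chi\scal{a}{\Omega b}.
\end{equation}
To bound the last term, observe that for any matrices $x,y$ with columns $x_i,y_i$,
\begin{equation}\label{eq:angle}
\scal{x}{\Omega y}^2\leq N^2\Big(\Big(\sum_i|x_i||y_i|\Big)^2-\scal{x}{y}^2\Big).
\end{equation}
Indeed, the nonzero singular values of $\Omega$ come in pairs, so its operator norm is at most $N$. Since $\Omega y_i\perp y_i$, for $N>0$ and every $\alpha$ the vector $y_i\cos\alpha+N^{-1}\Omega y_i\sin\alpha$ has length at most $|y_i|$. Take its inner product with $x_i$, sum over $i$ and maximise over $\alpha$.

\emph{Conclusion.} Let $\gamma=\Ew\scal{a}{b}$, $M=(\Ew N^2/k)^{1/2}$ and $\ell=\lambda/\sqrt k$. As $|a|,|b|\leq1$, relations \eqref{eq:first}--\eqref{eq:angle} and the Cauchy--Schwarz inequality give
\[
\gamma\leq\rho M,\qquad M^2\leq1+\ell\rb M\sqrt{1-\gamma^2}.
\]
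If $\gamma>0$, it follows that
\begin{equation}\label{eq:closed}
\frac{\gamma}{\rho}-\frac{\rho}{\gamma}\leq\ell\rb\sqrt{1-\gamma^2}.
\end{equation}
The left-hand side increases with $\gamma$ and the right-hand side decreases. They are equal at
\[
\gamma_\ell(\rho)=\frac{\rho p}{\sqrt{\rho^2p^2+\rb^2}},\qquad p=p(\ell).
\]
So $\gamma\leq\gamma_\ell(\rho)$ in all cases. Since $\int_0^1\gamma_\ell(\rho)\dd\rho=p/(p+1)$, \eqref{eq:cov} yields \eqref{eq:S}.
\end{proof}

On spheres we run the same argument for the homogeneous extension of $F$. The lengths of Gaussian vectors have relative fluctuations of order $d^{-1/2}$, and we have to show that they cost only a factor $1+O(1/d)$.

\begin{lemma}\label{lm:sphere}
If $K$ is large enough, then in case (b) of Theorem \ref{thm:conc}, $W$ has property \eqref{eq:S}.
\end{lemma}
\begin{proof}
We take $K\geq40$. The heat semigroup on $(S^{d-1})^n$ preserves invariance and the bound $|\nabla F|\leq1$, so we may assume that $F$ is smooth, and also that $\psi$ is smooth and $\E F(\xi)=0$. Let $f(x)=F(x_1/|x_1|,\ldots,x_n/|x_n|)$ and keep the notation of the previous proof. The function $f$ is bounded and invariant, and its gradient in $x_i$ has length at most $1/|x_i|$. As $d>40$, cutting off neighbourhoods of the sets $\{x_i=0\}$ leaves no boundary terms in any of our integrations by parts. In particular \eqref{eq:cov}--\eqref{eq:angle} remain valid.

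Let $m=d-2$ and define, column by column,
\[
A_i=|X_i|a_i,\qquad B_i=|X_i'|b_i,\qquad\kappa_i=\frac{m}{|X_i||X_i'|},\qquad\bar A_i=\kappa_iA_i.
\]
The matrices $A$ and $B$ are gradients of $F$, so $|A|,|B|\leq1$ and $A_i\perp X_i$. Both $w$ and $A$ depend only on the directions of the columns of $X$. By rotational invariance, the pair $(|X_i|,|X_i'|)$ is independent of these directions. Recall that
\[
\E|X_i|^{-2j}=\frac{1}{(d-2)(d-4)\cdots(d-2j)},\qquad 2j<d.
\]
Thus $\Ew|a|^2\leq1/m$. Moreover, $\E\kappa_i\geq m/d$ by Jensen's inequality and $\E\kappa_i^4\leq1+C/d$ by the Cauchy--Schwarz inequality, whence $\E(\kappa_i^2-1)^2\leq C/d$. Consequently the variable $\alpha=1+\sum_i|A_i|^2(\kappa_i^2-1)$ satisfies
\[
\alpha\geq|\bar A|^2,\qquad\Ew\alpha\leq1+C/d,\qquad\Ew(\alpha-1)^2\leq C/d.
\]
Put $P=\sum_i|\bar A_i||B_i|\leq\sqrt\alpha$ and $\eta=\Ew(\alpha-P^2)\geq0$. This time we set
\[
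\gamma=m\,\Ew\scal{a}{b}=\Ew\scal{\bar A}{B},\qquad M=\Big(\frac mk\Ew N^2\Big)^{1/2},\qquad\ell=\frac{\lambda}{\sqrt{km}}.
\]
Since $m\scal{a}{\Omega b}=\scal{\bar A}{\Omega B}$, relations \eqref{eq:first}--\eqref{eq:angle} give
\begin{equation}\label{eq:sph}
\gamma\leq\rho M,\qquad M^2\leq m\,\Ew|b|^2+\ell\rb M\sqrt{\Ew\alpha-\eta-\gamma^2}.
\end{equation}

To estimate $\Ew|b|^2$, fix $Y'$ and integrate by parts in $X_i'$ with the field $|B_i|^2X_i'/|X_i'|^2$. As $B$ is homogeneous of degree $0$ in $X_i'$, the divergence of this field is $m|b_i|^2$. We get
\begin{equation}\label{eq:third}
\Ew|B_i|^2=m\,\Ew|b_i|^2+\rho\,\Ew\chi|B_i|^2e_i,\qquad e_i=\frac{\scal{a_i}{X_i'}}{|X_i'|^2}=\frac{\rb\scal{A_i}{Y_i}}{|X_i||X_i'|^2}.
\end{equation}
Given $X$, reflecting $Y_i$ in the hyperplane $A_i^\perp$ preserves $|X_i'|$ and changes the sign of $e_i$. Hence $\Ew\chi|\bar A_i|^2e_i=0$, and in the last term we may replace $|B_i|^2$ by $|B_i|^2-|\bar A_i|^2$. We have $|B_i|+|\bar A_i|\leq1+\kappa_i$. By H\"older's inequality, the conditional expectation of $(1+\kappa_i)^2e_i^2$ given the directions of the columns of $X$ is at most $C\rb^2|A_i|^2/d^3$. Summing \eqref{eq:third} over $i$ and using the Cauchy--Schwarz inequality, we arrive at
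\[
m\,\Ew|b|^2\leq1+\frac{C\ell\rb}{\sqrt d}\Big(\Ew\sum_i(|\bar A_i|-|B_i|)^2\Big)^{1/2}.
\]
Next,
\[
\sum_i(|\bar A_i|-|B_i|)^2\leq(\sqrt\alpha-1)^2+2(\sqrt\alpha-P)\leq3(\alpha-1)^2+4(\alpha-P^2).
\]
For $\alpha\geq1/4$ the second inequality holds because $\sqrt\alpha+P\geq1/2$. For $\alpha<1/4$ it holds because the middle expression is at most $5/4$. Inserting these bounds into \eqref{eq:sph} we find that, with $\delta=C/\sqrt d$,
\[
M^2\leq1+\ell\rb\Big(M\sqrt{1+\delta^2-\eta-\gamma^2}+\delta\sqrt{\eta+\delta^2}\Big).
\]

Let $\Gamma=1+\delta^2$. We claim that $\gamma\leq\Gamma\gamma_{\Gamma\ell}(\rho)$. This is clear if $\gamma\leq\rho$. Otherwise $M\geq\gamma/\rho>1$. Dividing by $M$ and applying the Cauchy--Schwarz inequality in $\R^2$ eliminates $\eta$:
\[
\frac\gamma\rho-\frac\rho\gamma\leq M-\frac1M\leq\ell\rb\sqrt{1+\delta^2}\sqrt{1+2\delta^2-\gamma^2}\leq\Gamma\ell\rb\sqrt{\Gamma^2-\gamma^2}.
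\]
Hence $\gamma/\Gamma$ satisfies \eqref{eq:closed} with $\Gamma\ell$ in place of $\ell$, which proves the claim. By \eqref{eq:cov},
\[
\E f(X)\varphi(f(X))\leq\frac\Gamma m\,\nu\Big(\frac{\Gamma\lambda}{\sqrt m}\Big)\E\varphi'(f(X)).
\]
Applying this to $x\mapsto\varphi(Lx)$, we see that $Lf(X)$ has property \eqref{eq:S} whenever $0<L\leq\sqrt m/\Gamma$. Finally, $m/\Gamma^2\geq d-K$ for a large universal $K$.
\end{proof}

From now on $d\geq1$ is arbitrary. In the following chaining bound the coefficient of $\sigma r$ is exactly $1$. We achieve this by attaching a piece of the starting point of the chain to each link.

\begin{lemma}\label{lm:chain}
Let $\sigma>0$ and let $V\subset\R^n$ be a finite nonempty set with $|v|\leq\sigma$ for all $v\in V$. For every $r\geq2$,
\[
\p{Z_V>\sigma r+C\mathsf g(V)/\sqrt d}\leq C\cdot Q(r).
\]
\end{lemma}
\begin{proof}
Take partitions from the majorising measure theorem. We may assume that they eventually consist of singletons. Choose a point in each cell and let $\pi_j(v)$ be the point chosen in $A_j(v)$. Put $r_0=r$ and, for $j\geq1$,
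\[
x_j=\pi_j(v)-\pi_{j-1}(v),\qquad h_j=\sqrt{8\cdot2^j/d},\qquad r_j=\sqrt{r^2+h_j^2}.
\]
Then $\Sigma=\max_v\sum_jh_j|x_j|\leq C\mathsf g(V)/\sqrt d$. Let $j_0\geq0$ be the least integer with $h_{j_0+1}^2\geq2r\Sigma/\sigma$. Define $v_0=\pi_{j_0}(v)$ and, for $j>j_0$,
\[
\alpha_j=\frac{r|x_j|}{\sigma h_j},\qquad y_j=\alpha_jv_0+x_j.
\]
All sums below run over the $j>j_0$ with $x_j\neq0$. We have $\alpha=\sum\alpha_j\leq r\Sigma/(\sigma h_{j_0+1}^2)\leq1/2$ and $v=(1-\alpha)v_0+\sum y_j$.

The vector $y_j$ is determined by $A_j(v)$, and $v_0$ by $A_{j_0}(v)$. By Lemma \ref{lm:chi}(b), $Q(r_j)\leq e^{-2^{j+1}}Q(r)$ for $j\geq1$. So \eqref{eq:KO} and the union bound show that outside an event of probability $CQ(r)$ we have $|S_{v_0}|\leq r_{j_0}|v_0|$ and $|S_{y_j}|\leq r_j|y_j|$ for all $v$ and $j>j_0$. In that case
\[
|S_v|\leq r\Big((1-\alpha)|v_0|+\sum|y_j|\Big)+(r_{j_0}-r)\sigma+\sum(r_j-r)(\alpha_j\sigma+|x_j|).
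\]
Note that $r_j-r\leq\min\{h_j,h_j^2/(2r)\}$ for $j\geq1$. Thus the second term is at most $\Sigma$, by the minimality of $j_0$, and the third is at most $3\Sigma/2$. For the first term we use $|v_0|\leq(\sigma^2+|v_0|^2)/(2\sigma)$ and
\[
|y_j|\leq\frac{\alpha_j^2\sigma^2+|y_j|^2}{2\alpha_j\sigma}=\alpha_j\frac{\sigma^2+|v_0|^2}{2\sigma}+\frac{\scal{v_0}{x_j}}{\sigma}+\frac{h_j|x_j|}{2r}.
\]
Since $|v_0|^2+2\scal{v_0}{v-v_0}\leq|v|^2\leq\sigma^2$, summation gives $(1-\alpha)|v_0|+\sum|y_j|\leq\sigma+\Sigma/(2r)$. Altogether $|S_v|\leq\sigma r+3\Sigma$.
\end{proof}

Let $\theta_i$ be the first coordinate of $\xi_i$, let $\theta=(\theta_1,\ldots,\theta_n)$, and put $\omega(U)=\E\sup_{t\in U}\scal{t}{\theta}$. This quantity does not change when $U$ is translated. From $\E\theta_i^2=1/d$, $\E\theta_i^4\leq3/d^2$ and H\"older's inequality we get
\begin{equation}\label{eq:theta}
\E|\theta_i|\geq1/\sqrt{3d}.
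\end{equation}
For $\tau>0$ let $t^\tau$ be the vector obtained by replacing each coordinate of $t$ with the nearest point of $[-\tau,\tau]$.

\begin{lemma}\label{lm:width}
There is a universal constant $C_1$ with the following property. Let $U\subset\R^n$ be bounded and nonempty, let $\sigma,\tau>0$, and suppose that for all $t\in U$,
\[
|t^\tau|^2+C_1\tau\omega(U)\leq\sigma^2,\qquad\|t-t^\tau\|_1\leq h.
\]
Then $\p{Z_U>\sigma r+h+C_1\omega(U)}\leq C\cdot Q(r)$ for every $r\geq2$.
\end{lemma}
\begin{proof}
We may assume that $U$ is finite. The variable $\theta_i$ has the law of $d^{-1/2}\sum_{j\leq d}\epsilon_{ij}|\xi_{ij}|$, where the $\xi_{ij}$ are the coordinates of $\xi_i$ and the $\epsilon_{ij}$ are independent signs. By Jensen's inequality and \eqref{eq:theta}, the set $\hat U$ of arrays $(t_i/d)_{i\leq n,j\leq d}$, $t\in U$, satisfies $\mathsf b(\hat U)\leq\sqrt3\,\omega(U)$. Decompose these arrays by the Bernoulli theorem and sum over $j$. We obtain $t=p(t)+q(t)$ with
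\[
\|p(t)\|_1\leq C\omega(U),\qquad\mathsf g(q(U))\leq C\sqrt d\,\omega(U).
\]
The second bound follows by conditioning a Gaussian array $(g_{ij})$ on the averages $d^{-1}\sum_jg_{ij}$, which have variance $1/d$. Truncation is a contraction, so by the Sudakov--Fernique inequality $V=\{q(t)^\tau:t\in U\}$ satisfies $\mathsf g(V)\leq\mathsf g(q(U))$. Furthermore,
\[
|q(t)^\tau|^2\leq|t^\tau|^2+2\tau\|p(t)\|_1,\qquad\|t-q(t)^\tau\|_1\leq h+\|p(t)\|_1.
\]
For $C_1$ large, $V$ lies in the ball of radius $\sigma$. As $Z_U\leq Z_V+h+C\omega(U)$, Lemma \ref{lm:chain} finishes the proof.
\end{proof}

The last lemma describes the sets for which $\E Z_U^2$ barely exceeds the second moment of each individual sum.

\begin{lemma}\label{lm:rigid}
Let $L\geq1$ and write $\delta(t)=1-|t|^2$. Let $U\subset\R^n$ be compact with $\E Z_U^2\leq1$, and let $s$ be a longest vector of $U$. Suppose that every $t\in U$ satisfies
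\[
0<\delta(t)\leq\min\{L/d,1/8\},\qquad\|t\|_\infty\leq1/100,\qquad\scal{t}{s}\geq0.
\]
Then the vectors $x(t)=(t-s)/\delta(t)$ satisfy
\[
\sup_{t\in U}|x(t)|\leq C\sqrt d,\qquad\E\sup_{t\in U}|\scal{x(t)}{\theta}|\leq CL.
\]
\end{lemma}
\begin{proof}
Let $R=(Z_U^2-|S_s|^2)/\delta(s)$, so that $R\geq0$ and $\E R\leq1$. Fix $t\in U$ and put $x=x(t)$, $y=t+s$. Since $\delta(t)\geq\delta(s)$,
\begin{equation}\label{eq:R}
\scal{S_x}{S_y}=\frac{|S_t|^2-|S_s|^2}{\delta(t)}\leq R,\qquad\scal{x}{y}=\frac{\delta(s)-\delta(t)}{\delta(t)}\geq-1.
\end{equation}
The centred variable
\[
\scal{S_x}{S_y}-\scal{x}{y}=\sum_{i<j}c_{ij}\scal{\xi_i}{\xi_j},\qquad c_{ij}=x_iy_j+x_jy_i,
\]
is at most $R+1$, so its $L_1$ norm is at most $4$. To bound this norm from below, replace $\xi_i$ by $\epsilon_i\xi_i$. By Bonami's inequality, the $L_1$ norm of a Rademacher chaos of order two is at least $1/9$ of its $L_2$ norm. Together with Jensen's inequality and \eqref{eq:theta} this gives
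\[
36\geq\E\Big(\sum_{i<j}c_{ij}^2\scal{\xi_i}{\xi_j}^2\Big)^{1/2}\geq\frac{1}{\sqrt{3d}}\Big(\sum_{i<j}c_{ij}^2\Big)^{1/2}.
\]
As $|y|\geq1$ and $\|y\|_\infty\leq1/50$,
\[
\sum_{i<j}c_{ij}^2=|x|^2|y|^2+\scal{x}{y}^2-2\sum_ix_i^2y_i^2\geq|x|^2/2,
\]
which proves the first assertion.

We have $y=2s+\delta(t)x$. Hence \eqref{eq:R} gives $2\scal{S_s}{S_x}\leq R$ and $2\scal{s}{x}\geq-1-\delta(t)|x|^2\geq-CL$. With suprema taken over $x\in x(U)$, we obtain
\begin{equation}\label{eq:D}
\E\sup_xD_x\leq CL,\qquad D_x=\scal{S_s}{S_x}-\scal{s}{x}=\sum_{i\neq j}s_ix_j\scal{\xi_i}{\xi_j}.
\end{equation}

It remains to extract a linear process from $D_x$. Write $x_J$ for $x$ with the coordinates outside $J$ set to zero. Since $\|s\|_\infty\leq1/100$, we can split $\{1,\ldots,n\}$ into at most $C$ blocks $J$ with $|s_J|\leq1/32$. Fix such a block and let $\omega_J=\E\sup_x\scal{x_J}{\theta}$. Because $x(s)=0$, we have $\E\sup_x|\scal{x_J}{\theta}|\leq2\omega_J$. It therefore suffices to show that $\omega_J\leq CL$.

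Let $S'=\sum_{i\notin J}s_i\xi_i$ and $u=S'/|S'|$; if $S'=0$, let $u$ be an independent uniform unit vector. The joint law of $u$ and $(\xi_i)_{i\notin J}$ is $O(d)$-invariant. Hence for distinct $i,i'\notin J$,
\[
\E(\scal{\xi_i}{\xi_{i'}}\mid u)=0,\qquad\E(\xi_i\mid u)=\mu_iu
\]
with some numbers $\mu_i$. Set $\mu_i=0$ for $i\in J$. Then $|\mu|^2=\E\scal{S_\mu}{u}\leq|\mu|$, so $|\mu|\leq1$. Also $\E|S'|^2\geq3/4$ and $\E|S'|^4\leq3(\E|S'|^2)^2$, so $\scal{\mu}{s}=\E|S'|\geq1/2$.

The variables $\theta_j'=\scal{u}{\xi_j}$, $j\in J$, have the same joint law as $(\theta_j)_{j\in J}$ and are independent of $(u,(\xi_i)_{i\notin J})$. Given $u$ and $\theta'$, the vectors $\xi_j$, $j\in J$, have means $\theta_j'u$ and are independent of one another and of $(\xi_i)_{i\notin J}$. Therefore
\[
\E(D_x\mid u,\theta')=\scal{\mu}{s}\scal{x_J}{\theta'}+\scal{\mu}{x}\scal{s_J}{\theta'}+\sum_{i,j\in J,\ i\neq j}s_ix_j\theta_i'\theta_j'.
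\]
The expected supremum of the modulus of the second term is at most $C\sqrt d\cdot|s_J|/\sqrt d\leq C$. For the third term we use the standard decoupling identity: it is the average of $4\scal{s_{J'}}{\theta'}\scal{x_{J\setminus J'}}{\theta'}$ over all $J'\subset J$. The two factors are independent, so the expected supremum of its modulus is at most $4|s_J|\cdot2\omega_J\leq\omega_J/4$. By \eqref{eq:D} and Jensen's inequality, $\omega_J/2\leq CL+C+\omega_J/4$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
Combine Lemmas \ref{lm:stein}, \ref{lm:gauss} and \ref{lm:sphere}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $T$ is compact and symmetric. Note that $\E Z_T\leq1$, and $|t|^2=\E|S_t|^2\leq1$ for $t\in T$. If $T$ contains a unit vector $a$, then $Z_T=|S_a|$ almost surely and \eqref{eq:main} is trivial. We thus assume that $\delta(t)=1-|t|^2>0$ on $T$. For any set $U$, the variable $Z_U$ is an invariant function of $\xi$ with Lipschitz constant at most $\sup_{t\in U}|t|$. Let $K\geq40$ be the constant of Theorem \ref{thm:conc}.

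\emph{Step 1: bounded $r$.} Fix $r_*\geq2$ and let $r\leq r_*$. If $r\leq1$ or $d\leq2K$, then $Q(r)$ is bounded below by a positive number depending only on $r_*$. Otherwise Theorem \ref{thm:conc} and Lemma \ref{lm:chi}(c) give
\[
\p{Z_T>r}\leq CH(r\sqrt{d-K})\leq CH(r\sqrt d-rK/\sqrt d)\leq Ce^{4Kr^2}Q(r).
\]
So \eqref{eq:main} holds for $r\leq r_*$ and any $a$, with a constant depending only on $r_*$. It is therefore enough to treat $r\geq r_*$ for a large universal $r_*$.

Call a set $U$ \emph{negligible} if $\p{Z_U>r}\leq CQ(r(1+c/d))$ for all $r\geq r_*$. By Lemma \ref{lm:chi}(b), this probability is then at most $Ce^{-cr^2}Q(r)$. For a universal $\tau\leq1/100$, to be chosen in Step 4, we cover $T$ by
\begin{align*}
T_1&=\{t\in T:\delta(t)\geq2K/d\},\\
T_2&=\{t\in T:\delta(t)\geq1/8\ \text{ or }\ \|t\|_\infty\geq\tau\},\\
T_3&=\{t\in T:\delta(t)\leq\min\{2K/d,1/8\},\ \|t\|_\infty\leq\tau\}.
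\end{align*}
Empty sets are ignored, and if $T_3$ is empty then $a$ is arbitrary.

\emph{Step 2: $T_1$ is negligible.} If $d\leq2K$, then $T_1\subset\{0\}$. Otherwise $Z_{T_1}$ is $\sigma$-Lipschitz with $\sigma^2=1-2K/d$, and
\[
\sqrt{d-K}/\sigma\geq\sqrt{d+K}\geq\sqrt d+3/\sqrt d.
\]
Since $\sqrt k\geq\sqrt d-1/\sqrt d$, Theorem \ref{thm:conc} gives, for $r\geq2$,
\[
\p{Z_{T_1}>r}\leq CH\big(\sqrt k+(r-1)(\sqrt d+3/\sqrt d)\big)\leq CQ(r(1+1/d)).
\]

\emph{Step 3: $T_2$ is negligible.} Let $\tau'=\min\{\tau/2,\tau^2/(4C_1)\}$. For $t\in T_2$ we have $|t^{\tau'}|^2\leq1-3\tau^2/4$ and $\|t-t^{\tau'}\|_1\leq1/\tau'$. Also $\omega(T_2)\leq\E Z_T\leq1$. Apply Lemma \ref{lm:width} with truncation level $\tau'$, with $\sigma^2=1-\tau^2/2$, and with $r'=r(1+\tau^2/8)$ in place of $r$. For $r\geq r_*$,
\[
\sigma r'+1/\tau'+C_1\leq r-r\tau^2/8+1/\tau'+C_1\leq r,
\]
so $\p{Z_{T_2}>r}\leq CQ(r')$.

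\emph{Step 4: the set $T_3$.} Let $s$ be a longest vector of $T_3$. Put $a=s/|s|$ and $U=\{t\in T_3:\scal{t}{s}\geq0\}$, so that $Z_U=Z_{T_3}$ by symmetry. For $t\in U$ let $z(t)=(t-a)/\delta(t)$. Since $|s-a|\leq\delta(s)\leq\delta(t)$, this vector differs from $x(t)$ of Lemma \ref{lm:rigid} by a multiple of $a$ of length at most $1$. That lemma, with $L=2K$, provides a universal $C_2\geq1$, \emph{not depending on $\tau$}, such that
\[
|z(t)|^2\leq C_2d,\qquad\E\sup_{t\in U}|\scal{z(t)}{\theta}|\leq C_2.
\]
Expanding $|a+\delta(t)z(t)|^2=1-\delta(t)$ shows that $2\scal{a}{z(t)}\leq-1$.

We now push the points of $U$ away from $a$, deeper into the unit ball. Let $\beta=1/(2C_2d)$ and
\[
t^*=a+\max\{\delta(t),\beta\}z(t),\qquad U^*=\{t^*:t\in U\}.
\]
Each $t\in U$ lies on the segment joining $a$ and $t^*$, so by convexity
\begin{equation}\label{eq:cone}
Z_{T_3}\leq\max\{|S_a|,Z_{U^*}\}.
\end{equation}
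It remains to show that $U^*$ is negligible. If $\delta(t)\geq\beta$, then $t^*=t$, so $|t^*|^2\leq1-\beta$ and $\|t^*\|_\infty\leq\tau$. If $\delta(t)<\beta$, then
\[
|t^*|^2\leq1-\beta+\beta^2C_2d=1-\beta/2.
\]
In this case we use $\|a\|_\infty\leq2\tau$ and $(y-2\tau)_+\leq y^2/(8\tau)$ to get
\[
\|t^*-(t^*)^{4\tau}\|_1\leq\frac{\beta^2|z(t)|^2}{8\tau}\leq\frac{\beta}{16\tau}.
\]
Finally, $\omega(U^*)=\omega(U^*-a)\leq2KC_2/d=4KC_2^2\beta$. Choose $\tau\leq1/100$ so that $64C_1KC_2^2\tau\leq1$. Then Lemma \ref{lm:width} applies to $U^*$ with truncation level $4\tau$, $\sigma^2=1-\beta/4$ and $h=\beta/(16\tau)$. For $r'=r(1+\beta/16)$ and $r\geq r_*$,
\[
\sigma r'+h+C_1\omega(U^*)\leq r-r\beta/16+C\beta\leq r.
\]
Thus $\p{Z_{U^*}>r}\leq CQ(r')$, and $U^*$ is negligible.

Steps 2 and 3 together with \eqref{eq:cone} prove \eqref{eq:main}. Inequality \eqref{eq:supKO} then follows from \eqref{eq:KO}.
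\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cor}]
(a) We may assume that $\E\|S\|^2=1$. Take $d=1$ and let $T$ consist of the vectors $(\phi(v_i))_{i\leq n}$, where $\phi$ runs over the real linear functionals of norm at most $1$. Then $Z_T=\|S\|$. By \eqref{eq:main} and Theorem 1.1 of \cite{Pin12}, quoted in the introduction,
\[
\p{\|S\|>r}\leq\big(1+14.11/r+Ce^{-cr^2}\big)\p{|g|>r}.
\]
This gives the assertion for $r\geq1$. For $r<1$ it is trivial.

(b) Write $X_i=R_i\xi_i$ in law, where the $R_i\in[0,1]$ are independent of $\xi$. Condition on the $R_i$ and let $T'=\{(R_it_i)_{i\leq n}:t\in T\}$. The quantity $\E_\xi Z_{T'}^2$ is convex and even in each $R_i$, so it is at most $\E Z_T^2=1$. Rescaling $T'$ and applying \eqref{eq:supKO} gives $\mathbb{P}_\xi(Z_{T'}>r)\leq CQ(r)$. We finish by averaging over the $R_i$.
\end{proof}

\end{document}
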